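# Doorway States in Billiards of Any Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** A plane wave placed in a billiard shares its strength among many normal modes. Numerical work on three tables has suggested that this mechanism is robust. We prove it for every bounded plane domain, with Neumann or Dirichlet walls. For every domain with at most countably many holes, however rough, we also find the line shape: after averaging over the wave number, it depends only on the lengths of the chords parallel to the wave. It is never a Lorentzian. In piecewise smooth billiards, the deviations from this average come from rays that recover their initial direction. They vanish for the disk and persist for the rectangle. For the stadium they persist exactly above a critical angle.

## INTRODUCTION

A simple excitation that is not an eigenstate distributes its weight over the eigenstates nearby. Such an excitation is called a doorway state. The distribution is its strength function, usually modelled by a Breit–Wigner curve whose width is the spreading width [1]. The idea comes from nuclear physics, and it has been used for superscars in microwave cavities [2] and for elastic systems [3]. The line shape and the decay of the doorway have been derived for random-matrix backgrounds [4].

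Franco-Villafañe, Flores, Mateos, Méndez-Sánchez, Novaro and Seligman [5,6] proposed a deterministic model, motivated by the seismic response of Mexico City. Their doorway is a plane wave, and their background consists of the modes of a billiard. In Ref. [5] they found a strength function in a rectangle, a stadium and a lake-shaped region, and inferred that the mechanism is robust. They gave no general law for its shape or width, and we know of no later proof of one.

Several neighbouring results should be mentioned. The strengths are momentum densities of eigenfunctions, for which Bäcker and Schubert gave boundary-integral formulas and a numerical study [7]. Semiclassical sums of overlaps with coherent states, corrected by periodic orbits, appear in Refs. [8,9]. Goussev and Richter related the decay of a quantum echo to a classical escape rate [10]. Chord-length transforms like our Eq. (4) are classical in small-angle scattering [11].

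We prove three results. Theorem 1 localizes the strength in every billiard at every frequency. Theorem 2, the main result, gives the exact averaged line shape in each fixed direction. It needs no smoothness and no dynamical hypothesis, and it holds even where rays cannot be reflected because the wall has no tangent. Theorem 3 determines what the average removes.

## II. A MODEL FOR THE PLANE-WAVE DOORWAY STATE

A billiard is a bounded connected open set $\Omega\subset\mathbb R^2$, of area $|\Omega|$. Let $P\ge0$ be the square root of $-\nabla^2$, defined by the form $\int|\nabla u|^2$ on $H^1(\Omega)$ (Neumann) or $H^1_0(\Omega)$ (Dirichlet). Norms and scalar products are those of $L^2(\Omega)$. We fix a unit vector $\theta$ and take the doorway $e_k(x)=e^{ik\theta\cdot x}$.

If the spectrum is discrete, with orthonormal modes $P\phi_j=k_j\phi_j$, the strengths of Ref. [5] and their distribution in the detuning $s$ are

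$$A_j(k)=|\langle\phi_j,e_k\rangle|^2,\qquad \mu_k=\frac1{|\Omega|}\sum_jA_j(k)\,\delta_{k_j-k}.\tag{1}$$

For wave speed $\alpha_0$ the frequencies are $\nu_j=\alpha_0k_j/2\pi$. A rough Neumann billiard may have continuous spectrum, so in general we define $\mu_k$ as the spectral measure of $P-k$ in the state $e_k/|\Omega|^{1/2}$. It is a probability measure, and its Fourier transform is the survival amplitude

$$C_k(t)=\int e^{-its}d\mu_k(s)=\frac{\langle e_k,U_ke_k\rangle}{|\Omega|},\qquad U_k=e^{-it(P-k)}.\tag{2}$$

Label the lines parallel to $\theta$ by a transverse coordinate $y$. Each meets $\Omega$ in open intervals, the chords. Define a measure $m$ on chord lengths $\ell$ by

$$\int h(\ell)\,dm=\int dy\sum_{\text{chords on line }y}h(\ell).$$

In particular $\int\ell\,dm=|\Omega|$. The points that can fly freely for a time $t\geq0$ form the open set $G_t=\{x:[x,x+t\theta]\subset\Omega\}$. Put

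$$c(t)=\frac{|G_{|t|}|}{|\Omega|}=\frac1{|\Omega|}\int(\ell-|t|)_+\,dm.\tag{3}$$

This is the Fourier transform of the probability density

$$F(s)=\frac1{\pi|\Omega|}\int\frac{1-\cos s\ell}{s^2}\,dm(\ell).\tag{4}$$

We shall often use that, for $f\in C_c^\infty(\Omega)$ and either boundary condition,

$$(P^2-k^2)(fe_k)=-(2ik\,\theta\cdot\nabla f+\nabla^2f)\,e_k.\tag{5}$$

A standard quasimode estimate already shows that the strength is localized. Let $B_r$ be the set of points of $\Omega$ at distance less than $r$ from the wall. Its area tends to zero with $r$.

**Theorem 1.** *There is an absolute constant $M_0$ such that, for every billiard, every direction, every $k\ge0$ and every $S>0$,*

$$\mu_k\{|s|>S\}\le M_0\,|B_{1/S}|/|\Omega|.$$

*Proof.* Let $r=1/S$, and let $\chi$ be the indicator of $\Omega\setminus B_{r/2}$ mollified at radius $r/4$. Then $\chi\in C_c^\infty(\Omega)$ and $\chi=1$ on $\Omega\setminus B_r$. Also $|\nabla\chi|\le MS$ and $|\nabla^2\chi|\le MS^2$, with $M$ absolute. By (5),

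$$\|(P^2-k^2)\chi e_k\|\le M(2kS+S^2)|B_r|^{1/2}.$$

If $\lambda\ge0$ and $|\lambda-k|>S$, then $|\lambda^2-k^2|\ge S\max(k,S)$. So the projection of $\chi e_k$ on this part of the spectrum has norm at most $3M|B_r|^{1/2}$. Adding $\|(1-\chi)e_k\|\le|B_r|^{1/2}$ completes the proof. ∎

## III. STRENGTH FUNCTION IN AN ARBITRARY BILLIARD

**Theorem 2.** *Suppose that $\mathbb R^2\setminus\Omega$ has at most countably many connected components. For every $\theta$ and either boundary condition, the following limits hold as $W\to\infty$, uniformly in $K\ge0$.*

*(a) For every bounded continuous $h$,*

$$\frac1W\int_K^{K+W}\Big(\int h\,d\mu_k\Big)dk\longrightarrow\int h(s)F(s)\,ds.$$

*(b) If the spectrum is discrete, then uniformly for $s$ in bounded sets,*

$$\Sigma(s):=\frac1{W|\Omega|}\sum_{K\le k_j\le K+W}A_j(k_j-s)\longrightarrow F(s).$$

The window $W$ may grow arbitrarily slowly compared with $K$. The theorem covers barrier billiards and fractal walls, including Jordan curves of positive area.

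The idea is that any part of the wave that has met the wall falls behind the free wave. This delay makes its contribution oscillate in $k$, whatever happened at the wall.

Fix $t>0$. Let $d(x,x')$ be the infimum of the lengths of paths in $\Omega$ from $x$ to $x'$. It is continuous on $\Omega\times\Omega$ and is at least $|x-x'|$. For complex $z$ put

$$T_z=\cos tP-iz\,\frac{\sin tP}{P},\qquad \|T_z\|\le1+t|z|.$$

Thus $T_kv$ is the solution at time $t$ of the wave equation with initial data $(v,-ikv)$.

**Lemma 1.** *Let $f\in C_c^\infty(\Omega)$ and $k\ge1$. In norm,*

*(i) $e^{ikt}T_kfe_k=U_kfe_k+O(1/k)$;*

*(ii) if $\operatorname{supp}f\subset G_t$, then $U_kfe_k=f(\cdot-t\theta)e_k+O(1/k)$.*

*Proof.* Apply (5) once or twice and use $|\lambda-k|\le|\lambda^2-k^2|/k$. This gives

$$\|(P-k)^nfe_k\|=O(1),\qquad n=1,2.\tag{6}$$

Now $T_k-e^{-itP}=i(P-k)P^{-1}\sin tP$, and $k|\sin t\lambda|/\lambda\le1+t|\lambda-k|$ for $\lambda\geq 0$. With (6) this proves (i).

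The identity $2k(P-k)=(P^2-k^2)-(P-k)^2$, together with (5) and (6), gives

$$(P-k)fe_k=-i(\theta\cdot\nabla f)e_k+O(1/k).$$

In case (ii), $\psi_\tau=f(\cdot-\tau\theta)e_k$ is compactly supported in $\Omega$ for $0\le\tau\le t$. Hence $i\partial_\tau\psi_\tau=(P-k)\psi_\tau+O(1/k)$ uniformly in $\tau$, and Duhamel's formula proves (ii). ∎

The next lemma is the familiar finite speed of propagation (see, e.g., [12]). We give the proof to show that it needs no regularity of the wall.

**Lemma 2.** *If $f\in C_c^\infty(\Omega)$, then $T_zf$ vanishes where $d(x,\operatorname{supp}f)>t$.*

*Proof.* The function $\rho=\min\{d(\cdot,\operatorname{supp}f),t+1\}$ is bounded and locally Lipschitz, with $|\nabla\rho|\le1$. For $\lambda>0$, multiplication by $e^{2\lambda\rho}$ therefore preserves $H^1$ and $H_0^1$. Set $u(\tau)=\cos(\tau P)f$ and $E=\int e^{2\lambda\rho}(|\dot u|^2+|\nabla u|^2)$. Testing the wave equation against $e^{2\lambda\rho}\dot u$ gives

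$$\dot E=-4\lambda\operatorname{Re}\int e^{2\lambda\rho}\,\overline{\dot u}\;\nabla\rho\cdot\nabla u\le2\lambda E.$$

Thus $E(\tau)\le e^{2\lambda\tau}\|\nabla f\|^2$. Letting $\lambda\to\infty$ shows that $\dot u$, and hence $u$, vanishes on $\{\rho>t\}$ for $0\le\tau\le t$. Finally, $T_zf=u(t)-iz\int_0^tu\,d\tau$. ∎

The third lemma says that almost no point can pass an obstruction without delay.

**Lemma 3.** *Under the hypothesis of Theorem 2, the set*

$$N=\{x\in\Omega\setminus G_t:\ x+t\theta\in\Omega,\ d(x,x+t\theta)=t\}$$

*has zero area.*

*Proof.* Take $\theta$ horizontal. We can cover $N$ by countably many open squares $Q$, with sides parallel to the axes, such that $Q$ and $Q+t\theta$ lie in $\Omega$. It suffices to show that the set $Y$ of heights of the points of $N\cap Q$ is countable.

All but countably many points of $Y$ are limits of $Y$ from both sides. Let $y_0$ be such a point, and let $x_0\in N\cap Q$ have height $y_0$. The segment $[x_0,x_0+t\theta]$ contains a point $p\notin\Omega$, which must lie between the two squares. Let $\mathcal H$ be the component of $\mathbb R^2\setminus\Omega$ containing $p$.

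Choose $x_\pm\in N\cap Q$ with heights $y_-<y_0<y_+$. There are paths in $\Omega$ from $x_\pm$ to $x_\pm+t\theta$ with lengths arbitrarily close to $t$. They lie in arbitrarily thin strips about the heights $y_\pm$. Join their ends by segments in $Q$ and in $Q+t\theta$.

The resulting loop lies in $\Omega$. In the plane punctured at $p$ it is homotopic to the parallelogram with vertices $x_\pm$, $x_\pm+t\theta$, so it winds once around $p$. Since $\mathcal H$ is connected and misses the loop, the loop winds once around every point of $\mathcal H$. Hence $\mathcal H$ lies in any horizontal strip containing the loop.

Letting $y_\pm\to y_0$ shows that $\mathcal H$ lies in the line of height $y_0$. Different values of $y_0$ therefore give different components, of which there are only countably many. ∎

*Proof of Theorem 2(a).* We have $C_k(-t)=\overline{C_k(t)}$. By Lévy's continuity theorem, it suffices to show that the average of $C_k(t)$ tends to $c(t)$ for each $t>0$, uniformly in $K$.

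*Step 1: separating the free part.* Fix $0<\varepsilon<1$ and a real $g\in C_c^\infty(\Omega)$ with $\|1-g\|\le\varepsilon$. The set

$$Z=\{x\in\Omega:\ x+t\theta\in\operatorname{supp}g,\ d(x,x+t\theta)\le t\}$$

is closed in $\Omega$ and contained in $G_t\cup N$. By Lemma 3, almost all of $\Omega\setminus G_t$ lies in the open set $\Omega\setminus Z$. So we can choose real $f_1\in C_c^\infty(G_t)$ and $f_2\in C_c^\infty(\Omega\setminus Z)$ within $\varepsilon$, in norm, of the indicators of $G_t$ and $\Omega\setminus G_t$. Since $U_k$ is unitary,

$$|\Omega|C_k(t)=\langle e_k,U_kf_1e_k\rangle+\langle ge_k,U_kf_2e_k\rangle+O(\varepsilon).$$

Define the entire function

$$I(z)=e^{izt}\int_\Omega g\,e_{-z}\,T_z(f_2e_z)\,dx.$$

Lemma 1 gives, for $k\geq1$,

$$|\Omega|C_k(t)=|G_t|+I(k)+O(\varepsilon)+O_\varepsilon(1/k),\tag{7}$$

where the constant in $O(\varepsilon)$ depends only on $|\Omega|$. Equation (7) and the symmetry $I(-k)=\overline{I(k)}$ show that $M=\sup_{\mathbb R}|I|$ is finite.

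*Step 2: the rest is delayed.* Consider the compact set of pairs $x\in\operatorname{supp}f_2$, $x'\in\operatorname{supp}g$ with $d(x,x')\le t$. On it the delay $t-\theta\cdot(x'-x)$ is nonnegative. It could vanish only if $x'=x+t\theta$, and that would put $x$ in $Z$. The delay is therefore at least some $\delta>0$.

Use partitions of unity to split $f_2$ and $g$ into finitely many smooth pieces with supports of diameter at most $\delta/4$. By Lemma 2, a pair of pieces contributes to $I$ only if their supports contain points with $d(x,x')\le t$. For such a pair, the delay is at least $\delta/2$ on the whole product of the supports.

Let $\kappa=\operatorname{Im}z\ge0$. The three exponentials in $I$ have moduli $e^{-\kappa t}$, $e^{\kappa\theta\cdot x'}$ and $e^{-\kappa\theta\cdot x}$. Applying the Cauchy–Schwarz inequality to each pair gives

$$|I(z)|\le\text{const}\cdot(1+t|z|)\,e^{-\kappa\delta/2}.$$

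*Step 3: averaging.* The function $e^{-iz\delta/2}I(z)$ grows at most linearly in the upper half-plane and is bounded by $M$ on the real axis. The Phragmén–Lindelöf principle gives $|I(z)|\le Me^{-\kappa\delta/2}$. Deforming $[K,K+W]$ into two vertical half-lines, we obtain

$$\Big|\int_K^{K+W}I(k)\,dk\Big|\le\frac{4M}{\delta}.$$

Now average (7), using $|C_k|\le1$ for $k\le1$. The average of $C_k(t)$ differs from $c(t)$ by $O(\varepsilon)+O_\varepsilon(W^{-1}\log W)$, uniformly in $K$. Let $W\to\infty$ and then $\varepsilon\to0$. ∎

*Proof of Theorem 2(b).* For every real $k$, Parseval's identity gives $\sum_jA_j(k)=|\Omega|$. Substituting $k=k_j-s$ then yields two facts.

First, the integral of $\Sigma$ over any unit interval is at most $(W+1)/W$.

Second, let $h$ be continuous and supported in $[-S,S]$. Then $\int h\Sigma\,ds$ differs from the average in (a) by at most $4S\sup|h|/W$, because only values of $k$ within $S$ of an end of the window are counted differently. Hence $\int h\Sigma\to\int hF$. By the first fact, this extends to Schwartz functions $h$, uniformly over bounded sets of translates.

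Each $A_j$, and also $F$, is the Fourier transform of a function supported in $[-D,D]$, where $D=\operatorname{diam}\Omega$. Choose a Schwartz function $\eta$ whose transform equals one on this interval. Then $\Sigma=\eta*\Sigma\to\eta*F=F$, locally uniformly. ∎

The hypothesis on the holes cannot simply be dropped. There are compact subsets of a line that have positive length and are removable for $H^1$ [13]. Deleting one from a disk leaves the Neumann operator unchanged. For transverse $\theta$, however, it cuts a set of chords of positive measure, and so changes $F$.

## IV. SPREADING WIDTH AND LINE SHAPE

Let $b=\int dm$. For a convex billiard this is its breadth across the wave. Define

$$\Gamma=2b/|\Omega|.\tag{8}$$

A Breit–Wigner curve of width $\Gamma$ has survival amplitude $e^{-\Gamma|t|/2}$ and height $2/\pi\Gamma$. Its weight outside $[-S,S]$ is asymptotic to $\Gamma/\pi S$. The envelope $F$ compares with it as follows.

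**Corollary.**

*(i) If $b<\infty$, then $c(t)=1-\Gamma|t|/2+o(t)$ as $t\to0$, and $S\int_{|s|>S}F\to\Gamma/\pi$ as $S\to\infty$. If $b=\infty$, the latter limit is infinite.*

*(ii) For a Lipschitz wall of length $L$, the mean of $\Gamma$ over directions is $2L/(\pi|\Omega|)$.*

*(iii) $F$ is never a Lorentzian. For a convex billiard, its height $F(0)$ is between $1/2$ and $2/3$ of the Breit–Wigner height $2/\pi\Gamma$. Both bounds are attained.*

*Proof.* By (3), $1-c(t)=|\Omega|^{-1}\int\min(\ell,|t|)\,dm$, which gives the first claim. By (4),

$$S\int_{|s|>S}F\,ds=\frac2{\pi|\Omega|}\int dm\int_1^\infty\frac{1-\cos S\ell u}{u^2}\,du.$$

The inner integral lies in $[0,2]$ and tends to one. Dominated convergence, or Fatou's lemma if $b=\infty$, completes (i).

Part (ii) is the Cauchy–Crofton formula, by which the mean of $b$ is $L/\pi$.

For (iii), $c(t)$ vanishes for $|t|>D$, so it is not an exponential. Moreover,

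$$\frac{\pi\Gamma}2F(0)=\frac{b\int\ell^2dm}{2\left(\int\ell\,dm\right)^2}.$$

The Cauchy–Schwarz inequality gives the lower bound. In a convex billiard, $\ell(y)$ is nonnegative and concave on an interval of length $b$. Favard's inequality [14] for such functions, $b\int\ell^2dy\le\frac43(\int\ell\,dy)^2$, gives the upper bound. Equality holds, respectively, for a rectangle with $\theta$ along a side and for a triangle. ∎

Thus $\Gamma$ is the spreading width in the sense of the initial decay rate and of the wings. In frequency units its mean over directions is $\alpha_0L/(\pi^2|\Omega|)$. As an example of the full shape, for a disk of radius $R$ Eq. (4) becomes $F(s)=\mathbf H_1(2Rs)/(\pi Rs^2)$, where $\mathbf H_1$ is the Struve function.

## V. FLUCTUATIONS IN INTEGRABLE AND CHAOTIC BILLIARDS

Is the average over $k$ necessary? To answer this, we now take a Lipschitz wall made of finitely many smooth arcs.

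Call a ray *regular* if in each finite time it has finitely many reflections, all transversal and away from the ends of the arcs. Call $\theta$ *regular* if the ray leaving $x$ in direction $\theta$ is regular for almost every $x$. Almost every direction is regular, because almost every ray is [15].

Let $X_t(x)$ and $\Theta_t(x)$ be the position and direction of this ray at time $t$. Put

$$J=|\det DX_t|,\qquad\Delta=t-\theta\cdot(X_t-x),\qquad\sigma=(\pm1)^n(-i)^q.$$

Here $n$ counts the reflections and $q$ the focal points of the beam. The upper sign is for Neumann walls and the lower one for Dirichlet walls.

We quote the geometrical optics of transversal reflection [16]. Suppose that the ray from $x_0$ is regular up to time $t$ and that $X_t(x_0)\in\Omega$. Given $\epsilon>0$, let $f$ be smooth and supported sufficiently close to $x_0$. Then $u_k=T_kfe_k$ has the following properties as $k\to\infty$, up to errors $o(1)$ in $L^2$.

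- **(G1)** The Fourier transform of $u_k$, extended by zero, is supported in $|\xi-k\Theta_t(x_0)|<\epsilon k$.
- **(G2)** If $J(x_0)\ne0$, then $u_k$ is supported in $X_t(\operatorname{supp}f)$, where $u_k(X_t(x))=\sigma J^{-1/2}f(x)e^{ik\theta\cdot x}$.

The construction behind these statements is confined to a thin tube around the ray, and the energy estimate controls its error. Corners elsewhere therefore play no role (compare [15]).

Let $R_t$ be the set of $x$ whose regular ray has been reflected at least once and has $\Theta_t(x)=\theta$. On this set $\Delta>0$, since a broken path of length $t$ has $|X_t-x|<t$.

**Theorem 3.** *For regular $\theta$ and each $t>0$, as $k\to\infty$,*

$$C_k(t)=c(t)+\frac1{|\Omega|}\int_{R_t}\sigma J^{1/2}e^{ik\Delta}\,dx+o(1).\tag{9}$$

*Consequently:*

*(a) If $|R_t|=0$ for all $t$, then $\mu_k\to F(s)\,ds$ weakly, with no averaging.*

*(b) Suppose that $|R_t|>0$ for some $t$, and that almost every ray in this set has had an even number of reflections, all on straight walls. Then $\mu_k$ has no weak limit.*

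*Proof.* The points whose rays are regular up to time $t$ and end in $\Omega$ form an open set of full measure. On it, $x\mapsto(X_t,\Theta_t)$ is an immersion, because the flow is a local diffeomorphism. Almost everywhere on the level set $\{\Theta_t=\theta\}$ we have $D\Theta_t=0$, and hence $J\ne0$. Removing the relatively closed null set $\{\Theta_t=\theta,\ J=0\}$ leaves an open set $O$ of full measure.

We claim that, for $f\in C_c^\infty(O)$,

$$\langle e_k,U_kfe_k\rangle=\int_{\{\Theta_t=\theta\}}\sigma J^{1/2}f\,e^{ik\Delta}dx+o(1).\tag{10}$$

By Lemma 1(i) we may replace $U_k$ by $e^{ikt}T_k$. By a partition of unity we may assume that $f$ has small support, on which either $\Theta_t\neq\theta$ or $J\ne0$.

In the first case, (G1) shows that the left side tends to zero, since the transform of $e_k$ restricted to $\Omega$ concentrates at $k\theta$.

In the second case, (G2) gives $\int\sigma J^{1/2}fe^{ik\Delta}dx+o(1)$. All the rays have length $t$, so the first variation of length yields $(DX_t)^{\mathsf T}\Theta_t=\theta$. Therefore

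$$\nabla\Delta=(DX_t)^{\mathsf T}(\Theta_t-\theta).$$

The phase has no critical points where $\Theta_t\ne\theta$, and by the Riemann–Lebesgue lemma that region contributes $o(1)$. This proves (10).

The flow is invertible, so $X_t$ is injective on $\{\Theta_t=\theta\}$. The integral of $J$ over this set is thus at most $|\Omega|$, and $J^{1/2}$ is integrable there. Let $f\to1$ almost everywhere, with $0\le f\le1$. Both the left side of (10) and the integral on its right converge uniformly in $k$. Up to a null set the level set is $G_t\cup R_t$, and on $G_t$ we have $\sigma=J=1$ and $\Delta=0$. This gives (9).

Part (a) follows from Lévy's theorem. In case (b), $\sigma=J=1$ on $R_t$. Also $\Delta$ is locally constant there, so it takes countably many values $\Delta_i$. Equation (9) then gives

$$\lim_{W\to\infty}\frac1W\int_0^W|C_k(t)-c(t)|^2dk=\sum_i\frac{|R_t\cap\{\Delta=\Delta_i\}|^2}{|\Omega|^2}>0.$$

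By Theorem 2, a weak limit of $\mu_k$ could only be $F(s)\,ds$, and this would force the mean square to vanish. ∎

We now apply Theorem 3 to three families. The results hold for both boundary conditions. We use the standard facts that in the last two families all reflections are transversal and their times cannot accumulate [17].

**The rectangle: $\mu_k$ converges in no direction.** Let the sides be $L_1$ and $L_2$, and unfold the rays into straight lines. The corners unfold to a countable set, so every direction is regular. A ray has direction $\theta$ exactly when it has met each pair of parallel walls an even number of times.

By recurrence on the torus, there are large $t$ for which $t\theta$ is arbitrarily close to a nonzero vector $(2n_1L_1,2n_2L_2)$ with integer $n_1,n_2$. For such $t$ we have $|R_t|>0$, and (b) applies.

**Analytic walls of positive curvature: $\mu_k$ converges in every direction.** This family includes the disk and the ellipse. Let $\varphi_i\in(0,\pi)$ be the angle between the ray and the oriented tangent at the $i$th reflection. After $n$ reflections the ray has turned by $2(\varphi_1+\dots+\varphi_n)$.

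This angle is an analytic function of the transverse coordinate $y$. It tends to $0$ at one grazing end of the beam and to $2\pi n$ at the other, so it is not constant. It is therefore a multiple of $2\pi$ for only countably many $y$, and (a) applies.

**The stadium: there is a critical angle.** Let the caps have radius $R$ and the straight walls length $2a$. Let $\theta$ make an angle $\alpha$ with these walls. Then

$$\mu_k\ \text{converges}\quad\Longleftrightarrow\quad|\tan\alpha|\le R/a.\tag{11}$$

To prove this we use Bunimovich's defocusing argument [17]. At a reflection on a cap, let $2w$ be the length of the chord that the ray cuts from that cap's circle. The distances $u$ and $v$ to the incoming and outgoing foci obey the mirror equation $1/u+1/v=2/w$. Straight walls do not affect the focusing.

At the first reflection on a cap the beam is parallel, so $v=w/2$. The full disks of both caps lie in the stadium. The path between successive cap reflections therefore has length at least $2\max(w,w')\ge w+w'$. If $v\le w$, it follows that $u'\ge w'$, and hence $w'/2\le v'\le w'$.

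By induction, after every cap reflection the beam focuses at a finite distance, strictly inside the disk. This has two consequences.

- The beam never focuses on the wall, so each reflection point moves with nonzero speed as $y$ varies. Only countably many $y$ lead to a junction of arcs, and every direction is regular.
- Once a ray has met a cap, its direction has nonzero derivative in $y$. Such rays recover the direction $\theta$ for only countably many $y$.

Up to a null set, $R_t$ thus consists of rays that have bounced a positive even number of times between the straight walls alone. Two successive bounces are separated by $2R|\cot\alpha|$ along the walls. They occur for a set of positive measure exactly when this is less than $2a$. Parts (a) and (b) now give (11).

Above the critical angle, the delays in (9) are integer multiples of $4R|\sin\alpha|$. The fluctuations are then asymptotically periodic in $k$, with period $\pi/(2R|\sin\alpha|)$.

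## Conclusions

The robustness observed in Ref. [5] is a theorem. The strength of a plane wave is localized in every billiard. With at most countably many holes, its averaged shape is given by Eq. (4), whatever the boundary condition, the roughness or the dynamics. For Lipschitz walls the mean spreading width is fixed by the ratio of perimeter to area. The Breit–Wigner curve describes the weight in the wings but never the whole line.

Without averaging, the dynamics enters through the rays that recover their direction. This does not follow the division between integrable and chaotic motion. The disk and the rectangle are both integrable and behave in opposite ways, and one stadium shows both behaviours.

Two questions remain open. We have given no rate of convergence in Theorem 2. For a general piecewise smooth lake, Theorem 3(a) gives convergence without averaging under a condition on rays that we have not verified. That condition resembles Ivrii's conjecture on periodic rays, for which a planar proof has recently been announced [18].
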